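\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\s}{\mathfrak{s}}

\title{Small exotic affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akbulut and Yasui found exotic pairs of simply connected compact Stein $4$-manifolds for each $b_2\geq 1$. We show that for each $b_2\geq 1$ such pairs exist among smooth affine algebraic surfaces, and that they stay exotic as open manifolds. We also show that one homeomorphism type can contain arbitrarily many diffeomorphism types of affine surfaces, but never infinitely many.
\end{abstract}

\maketitle

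\section{Introduction}
By an \emph{affine surface} we mean a smooth connected closed algebraic surface $X\subset \mathbf{C}^N$. Its intersection $X^c$ with a sufficiently large ball is its \emph{core}. The core is a compact Stein manifold, and its interior is diffeomorphic to $X$. Cores are very special among compact Stein manifolds. For instance, the boundary of a core is the boundary of a plumbing.

Akhmedov--Etnyre--Mark--Smith \cite{AEMS} found simply connected compact Stein manifolds which are homeomorphic but not diffeomorphic. Akbulut--Yasui \cite[Theorem 1.1]{AY1} then obtained such pairs for every $b_2\geq1$. Infinite families were later given by Akbulut--Yasui \cite{AY2} for $b_2=2$ and by Nakamura \cite{Na} for $b_2=1$, and the recent preprint \cite[Theorem 3.2]{H4} gives infinite contractible families. The Stein structures on these small examples are not produced algebraically. It is therefore natural to ask whether small exotic Stein manifolds can be cut out by polynomials. We show that the theorem of Akbulut and Yasui holds for affine surfaces in its whole range.

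\begin{theorem}\label{th:1}
For each $b\geq 1$ there are pairs of simply connected rational affine surfaces with $b_2=b$ such that:\\
$(\mathrm{i})$ their cores are homeomorphic, and hence so are the surfaces;\\
$(\mathrm{ii})$ the surfaces are not diffeomorphic, and hence neither are their cores.\\
For each $b$, such pairs occur in infinitely many homeomorphism types.
\end{theorem}

For $b=1$ these surfaces are homotopy equivalent to $S^2$. We know of no earlier exotic pair of affine surfaces of this homotopy type. In view of the infinite families above, one might hope to replace the pairs by infinite families. The next two theorems show that arbitrarily large families exist when $b_2$ is allowed to grow, and that infinite families do not exist at all.

\begin{theorem}\label{th:2}
For each $N$ there are $N$ simply connected affine surfaces which are pairwise homeomorphic and pairwise non-diffeomorphic.
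\end{theorem}

\begin{theorem}\label{th:3}
The affine surfaces homeomorphic to a given $4$-manifold fall into finitely many diffeomorphism types, and so do their cores.
\end{theorem}

In particular, an infinite exotic family of compact Stein $4$-manifolds contains only finitely many cores. We do not decide the case $b=0$ of Theorem~\ref{th:1}, that is, whether two contractible affine surfaces can be homeomorphic but not diffeomorphic.

The construction follows the idea of enlarging a plug in \cite{AY1}. We attach a $2$-handle to a rational homology ball in two ways, which differ by a symmetry of the boundary. The ball is built from four lines by the method of tom Dieck--Petrie \cite{tDP}. It is of the kind that occurs in smoothings of weighted homogeneous singularities, where a symmetry of the graph is known to be able to produce two smoothings \cite{SSW,Wa}. To tell the two surfaces apart, we reverse a generalized rational blow-down \cite{FS,M} and move along a path of spin$^c$ structures, in a way suggested by the algorithm of Ozsv\'ath--Szab\'o \cite{OS}.

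\section{Completions and rational blow-ups}
This section fixes notation and states the results that we use.

\begin{definition}
A \emph{pair} $(S,D)$ is a smooth projective surface $S$ with a connected simple normal crossing divisor $D=\bigcup D_i$. It is a \emph{completion} of $X=S\setminus D$. Its \emph{graph} is the dual graph of $D$, labelled by self-intersections and genera. We write $X^c$ for the complement of an open plumbing neighborhood of $D$. When $X$ is affine, this is diffeomorphic to the core \cite{D}.
\end{definition}

Suppose that $D$ is a tree of rational curves. Then $H_3(S,X)\cong H^1(D)=0$, so $H_2(X)$ is the orthogonal complement of the components of $D$ in $H_2(S)$.

\begin{definition}
Let $G$ be a component of $D$. Blow up a point of $G$ that lies on no other component. Then blow up $M-1$ more times, each time at a point of the newest exceptional curve that lies on no other component of the total transform of $D$. Take as the new divisor this total transform with the last exceptional curve omitted. We call this operation \emph{attaching a tail of length $M$ to $G$} (compare the half-point attachments of \cite{Fu}).
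\end{definition}

A tail adds one $2$-handle to $X^c$, whose cocore lies in the last exceptional curve. The handle is attached along a meridian of $G$, with framing $-M$ relative to the nearby meridians.

\begin{lemma}\label{lem:ample}
Suppose that some combination of the $D_i$ has positive square. Then there are positive integers $a_i$, depending only on the graph, such that $A=\sum a_iD_i$ satisfies $A\cdot D_i>0$ for all $i$. If moreover $X$ contains no complete curve, then $A$ is ample and $X$ is affine.
\end{lemma}
\begin{proof}
The largest eigenvalue of $(D_i\cdot D_j)$ is positive. By the Perron--Frobenius theorem it has an eigenvector with positive entries, which we approximate by a rational vector. The second claim is Nakai's criterion.
\end{proof}

Every completion of an affine surface satisfies both hypotheses \cite{Go}.

\begin{theorem}[Boyer {\cite[Theorem 0.7, Proposition 0.8]{B1}}]\label{th:boyer}
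Let $V_1,V_2$ be simply connected compact oriented smooth $4$-manifolds bounded by rational homology spheres, and let $f:\partial V_1\to\partial V_2$ be an orientation-preserving homeomorphism. If the map $f_*$ on $H_1$ is induced by an isometry of the intersection forms, then $f$ extends to a homeomorphism $V_1\to V_2$.
\end{theorem}

We use Seiberg--Witten invariants modulo $2$. Let $Z$ be a closed $4$-manifold with $b_1=0$ and $b_2^+=1$. For a spin$^c$ structure $\s$, put $d(\s)=\frac14(c_1(\s)^2-2\chi(Z)-3\sigma(Z))$. A class $a\in H_2(Z)$ with $a^2>0$ and $\langle c_1(\s),a\rangle\neq0$ determines a chamber, and hence an invariant $SW_{Z,a}(\s)$.

Let $Z$ be a blow-up of $\CP^2$, and let $h$ be the class of a line. Metrics of positive scalar curvature give $SW_{Z,h}=0$. So for $a\cdot h>0$ and $d(\s)\geq0$, the wall-crossing formula \cite{LL} gives
\begin{equation}\label{eq:wall}
SW_{Z,a}(\s)=1\iff \langle c_1(\s),a\rangle\,\langle c_1(\s),h\rangle<0 .
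\end{equation}

\begin{theorem}[Michalogiorgaki {\cite[Theorem 1]{M}}]\label{th:glue}
Let $Z=Z_0\cup_Y P$ and $Z'=Z_0\cup_Y P'$ be closed $4$-manifolds with $b_1=0$ and $b_2^+=1$. Assume that $Y$ is a monopole L-space, and that $P$ and $P'$ have $b_1=b_2^+=0$. Let $\s,\s'$ be spin$^c$ structures on $Z,Z'$ which agree on $Z_0$ and satisfy $d(\s),d(\s')\geq0$. Then $SW_{Z,a}(\s)=SW_{Z',a}(\s')$ for every chamber given by a class $a\in H_2(Z_0)$.
\end{theorem}

The two dimensions need not be equal, and $P'=P$ is allowed. Lens spaces are L-spaces. So is the boundary of a negative definite tree of spheres in which every vertex $v$ has valence at most $-v^2$; see \cite{OS} and \cite{KLT}.

Finally, a connected closed oriented surface $\Sigma$ embedded in a Stein surface, with $[\Sigma]\neq0$, satisfies the adjunction inequality \cite[\S11.4]{GS}
\begin{equation}\label{eq:adj}
[\Sigma]^2+|\langle c_1,[\Sigma]\rangle|\leq 2g(\Sigma)-2 .
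\end{equation}

\section{Proofs}
\subsection{Enlarging a rational ball}
In this subsection we prove Theorem~\ref{th:1}. Proper transforms of curves keep their names.

\begin{definition}
Let $L_1,\dots,L_4$ be lines in general position in $\CP^2$. Put $p_2=L_2\cap L_4$, $p_3=L_1\cap L_3$ and $p_4=L_1\cap L_4$. For $j=2,3,4$, blow up $p_j$, and then repeatedly blow up the point where the newest exceptional curve meets $L_j$. Use two blow-ups in all for $j=2$, and five for each of $j=3,4$. Let $E_j$ be the last exceptional curve over $p_j$, and let $S_0$ be the resulting surface. Let $D_0$ be the total transform of the four lines with $E_2,E_3,E_4$ omitted. Put $B=(S_0\setminus D_0)^c$ and $Y=\partial B$.
\end{definition}

The graph of $D_0$ is a star with center $L_1$ of weight $-1$. Two of its arms, lying over $p_3$ and $p_4$, are chains of four $(-2)$-curves. The third arm consists of $L_2,L_3,L_4$ and the first curve over $p_2$, with weights $-1,-4,-5,-2$.

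The complement of the four lines has abelian fundamental group. It is generated by the meridians $\mu_1,\dots,\mu_4$, with $\sum\mu_i=0$. The curves $E_2,E_3,E_4$ kill $2\mu_2+\mu_4$, $\mu_1+5\mu_3$ and $\mu_1+5\mu_4$. Therefore
\begin{equation}\label{eq:pi}
\pi_1(B)=\Z/35,\qquad (\mu_1,\mu_2,\mu_3,\mu_4)=(10,1,-9,-2).
\end{equation}
Since $Y$ is connected and $\chi(B)=15-14=1$, the manifold $B$ is a rational homology ball.

Fix a positive integer $k\equiv25 \pmod{49}$, and define integers
\[
q=5k-1,\qquad n=(q^2+10)/49 .
\]
The smallest case is $(k,q,n)=(25,124,314)$. In every case $n\geq314$ and $n\geq10(k+2)$.

\begin{definition}
Let $j\in\{3,4\}$, and let $G_1\subset S_0$ be the first exceptional curve over $p_j$. For $1\leq i<k$, blow up $G_i\cap L_1$ to obtain $G_{i+1}$, and add this curve to the divisor. Then attach a tail of length $n-k$ to $G_k$, with exceptional curves $G_{k+1},\dots,G_n$. Denote the resulting pair by $(S_j,D_j)$, and put $X_j=S_j\setminus D_j$.
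\end{definition}

The first $k-1$ blow-ups do not change the open surface. So $X_j^c$ is $B$ with one $2$-handle, attached along the meridian $k\mu_1+\mu_j$ of $G_k$.

\begin{lemma}\label{lem:basic}
$(1)$ $X_j$ is simply connected, and $H_2(X_j)$ is generated by a class $x_j$ with $x_j^2=-5$.\\
$(2)$ If $K$ is the canonical class of $S_j$, then
\[
K\cdot x_j=35n-5q-35,\quad h\cdot x_j=10q,\quad G_n\cdot x_j=35,\quad E_4\cdot x_4=q-7 .
\]
$(3)$ The graphs of $D_3$ and $D_4$ are isomorphic, and the induced diffeomorphism $\partial X_3^c\to\partial X_4^c$ extends to a homeomorphism $X_3^c\to X_4^c$.
\end{lemma}
\begin{proof}
By \eqref{eq:pi}, the element $k\mu_1+\mu_j$ of $\Z/35$ equals $-4$ for $j=3$ and $3$ for $j=4$. So $X_j$ is simply connected and $H_2(X_j)\cong\Z$.

We use the standard orthogonal basis of $H_2(S_j)$. Let $g_i$ be the basis element of the blow-up which creates $G_i$. For $l=2,3,4$, let $\sigma_l$ be the sum of the basis elements of the two or five blow-ups over $p_l$ that define $S_0$. Put
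\[
w=10h-5\sigma_2-2\sigma_3-\sigma_4,\qquad x_j=qw+7\sigma_j-35(g_1+\dots+g_n).
\]
Both $w$ and $x_j-qw$ are orthogonal to every component of $D_j$ other than $L_1$. Also $x_j\cdot L_1=7q+7-35k=0$. Thus $x_j\in H_2(X_j)$. From $w^2=25$ and $w\cdot(x_j-qw)=0$ we get
\[
x_j^2=25q^2+245-1225n=-5 .
\]
Hence $x_j$ is a generator. The formulas in (2) follow directly, using $K\cdot w=-5$.

The isomorphism of graphs exchanges the branches over $p_3$ and $p_4$. The only isometries of the linking form on $\Z/5$ are $\pm1$. So the map on $H_1$ of the boundaries is induced by $x_3\mapsto x_4$ or by $x_3\mapsto-x_4$, and Theorem~\ref{th:boyer} gives (3).
\end{proof}

To make $X_j$ affine we must exclude complete curves. We do this with periods of a $2$-form, as is customary for anticanonical pairs.

\begin{lemma}\label{lem:period}
Let $(S,D)$ be a pair in which $D$ is a tree of rational curves. Let $\Omega$ be a rational $2$-form which is regular off $D$ and has a simple pole along a component $G$. For a point $z\in G$ on no other component, let $S_z$ be the blow-up at $z$, with exceptional curve $F_z$. Then, for all but countably many $z$, no complete curve in $S_z\setminus D$ meets $F_z$.
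\end{lemma}
\begin{proof}
Suppose otherwise. Then there are $\gamma\in H_2(S)$ and $m>0$ such that, for uncountably many $z$ in a small disk in $G$, some complete curve $\Gamma_z\subset S_z\setminus D$ has class $\gamma-mF_z$. We may assume that the disk misses the other components of $D$.

Blow up two such points $z,z'$, and let $V$ be the complement of the proper transform of $D$. The form $\Omega$ is regular on $V$. Remove small disks from $F_z$ and $F_{z'}$ where they meet $G$, and join the two holes by a tube over an arc in the disk. This gives a sphere $\Theta\subset V$ of class $F_{z'}-F_z$. The residue formula gives
\[
\int_\Theta\Omega=\pm2\pi i\int_z^{z'}\operatorname{Res}_G\Omega .
\]
Since $H_2(V)$ injects into the homology of the blown-up surface, we have $m[\Theta]=[\Gamma_z]-[\Gamma_{z'}]$ in $H_2(V)$. The form $\Omega$ vanishes on curves, so the integral is zero. Thus a primitive of the nonzero form $\operatorname{Res}_G\Omega$ is constant on an uncountable subset of the disk. This is impossible.
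\end{proof}

\begin{proposition}\label{prop:affine}
For suitable centers of the blow-ups, $X_3$ and $X_4$ are affine. Moreover, for each $b\geq1$, attaching $b-1$ suitable tails to $L_1$ gives simply connected affine surfaces $X_j(b)\supset X_j$ with the following properties:\\
$(1)$ The cores of $X_3(b)$ and $X_4(b)$ are homeomorphic.\\
$(2)$ $H_2(X_j(b))$ is negative definite of rank $b$, and $\pm x_j$ are its only classes of square $-5$.
\end{proposition}
\begin{proof}
Let $\Omega$ be a $2$-form on $\CP^2$ with divisor $-2L_1-L_2$. Its orders along $E_2,E_3,E_4$ are $0,3,3$, so it is regular on $S_0\setminus D_0$. Its order along $G_i$ is $-i$ for $i\leq k$, and $i-2k$ for $i\geq k$. Thus it has a simple pole along $G_{2k-1}$. Note that $2k<n$. Choose the center $z\in G_{2k-1}$ by Lemma~\ref{lem:period}.

A complete curve in $X_j$ would represent a nonzero multiple of $x_j$, so it would meet $G_n$. After contracting $G_n,\dots,G_{2k+1}$, its image would contradict the choice of $z$. So there is no such curve. Since $x_j^2<0$, the components of $D_j$ span a class of positive square. Lemma~\ref{lem:ample} now shows that $X_j(1)=X_j$ is affine.

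Suppose that $X_3(b)$ and $X_4(b)$ have been built, with isomorphic graphs. Take the same divisor $A$ from Lemma~\ref{lem:ample} on both completions. For large $r$, the bundle $K+rA$ is globally generated on both. So each surface has a regular $2$-form with a pole of order exactly $M$ along $L_1$, where $M$ is the coefficient of $L_1$ in $rA$.

Attach a tail of length $M$ to $L_1$, starting at a point on no other component of the divisor of this form. The form has a simple pole along the $(M-1)$st exceptional curve, and we choose the last center by Lemma~\ref{lem:period}. A complete curve in the new surface $X_j(b+1)$ then misses the last exceptional curve. It would therefore lie in $X_j(b)$, so there is none.

The new handle adds one generator to $H_2$. Its square is a constant minus $M$, and its products with the old classes do not depend on $M$. So for large $M$ the form is negative definite, and every class which involves the new generator has square less than $-5$. This gives (2), and Lemma~\ref{lem:ample} shows that $X_j(b+1)$ is affine.

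All the added handles are attached along meridians of $L_1$. The diffeomorphism in Lemma~\ref{lem:basic}(3) matches these meridians and their framings. This gives (1).
\end{proof}

The main step is the following theorem.

\begin{theorem}\label{th:embed}
No orientation-preserving smooth embedding $X_3^c\to X_4(b)$ sends $x_3$ to $\pm x_4$.
\end{theorem}

We prepare for the proof by replacing $B$ with a plumbing. Let $P$ be the star-shaped plumbing of spheres with center $U_0$ and three arms $(U_1)$, $(U_2)$ and $(V_1,\dots,V_5)$, where $V_1$ meets $U_0$. The weights are in the first row of the following table. The other rows are used below.
\begin{equation}\label{eq:table}
\begin{array}{c|rrrrrrrr}
 &U_0&U_1&U_2&V_1&V_2&V_3&V_4&V_5\\ \hline
\text{weight}&-3&-5&-5&-2&-3&-2&-2&-3\\
u&25&5&5&16&7&5&3&1\\
\varphi&10&9&2&-16&-7&-5&-3&-1\\
\hat c&-1&3&-3&-2&1&0&0&1
\end{array}
\end{equation}
The plumbing $P$ is negative definite, and its boundary is an L-space. Let $u\in H_2(P)$ be the class with the coefficients in the second row. Then $u\cdot U_0=-49$, and $u$ is orthogonal to the other seven spheres. We draw $P$ as the usual framed link of unknots, with $U_1,U_2,V_1$ as small meridians of $U_0$.

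Write $X_3^c=B\cup_YW$, where $W$ is the cobordism given by the $2$-handle.

\begin{proposition}\label{prop:handle}
There is an orientation-preserving diffeomorphism $Y\cong\partial P$ with the following properties:\\
$(1)$ The map $H_1(Y)\to H_1(B)=\Z/35$ takes the values $\varphi$ of \eqref{eq:table} on the meridians of the link.\\
$(2)$ $H_2(P\cup_YW)$ is generated by $H_2(P)$ and an embedded sphere $\Sigma$. We have $\Sigma^2=-n$, $\Sigma\cdot U_0=k$ and $\Sigma\cdot U_1=-1$, and $\Sigma$ is orthogonal to the other six spheres.\\
$(3)$ The class $y=245\Sigma+qu-49U_1$ is represented in $W$. It satisfies $y\cdot\Sigma=-1$ and $y^2=-245$, and it equals $\pm7x_3$ in $H_2(X_3^c)$.
\end{proposition}
\begin{proof}
Contract $L_2$ in $D_0$. The result is a star with central weight $0$, whose arms have continued fractions $5/4$, $5/4$ and $[3,5,2]=25/9$. The manifold $Y$ is the boundary of this plumbing with the opposite orientation. So $Y$ bounds the dual star \cite{Ne}, which has central weight $-3$ and arms $5$, $5$ and $25/16=[2,3,2,2,3]$. This is $P$. Choose the identification so that it preserves the oriented Seifert fibers and takes the arms over $p_3,p_4$ to $U_1,U_2$ respectively.

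Let $\nu_i$ and $\eta_i$ be the meridians of $U_i$ and $V_i$. The torus which cuts off the arm over $p_3$ has homology basis $\mu_1,\mu_3$. Here $\mu_1$ is the fiber, and $\mu_1+5\mu_3$ bounds a disk in the solid torus of that arm. The corresponding torus around $U_1$ has basis $\nu_0,\nu_1$. Here $\nu_0$ is the fiber, and $\nu_0-5\nu_1$ bounds. Hence $\mu_1\mapsto\nu_0$ and $\mu_1+5\mu_3\mapsto\pm(\nu_0-5\nu_1)$. Reduction modulo $5$ shows that the sign is $+$. Therefore $\mu_3\mapsto-\nu_1$, and in the same way $\mu_4\mapsto-\nu_2$.

By \eqref{eq:pi}, the images of $\nu_0,\nu_1,\nu_2$ in $\Z/35$ are $10,9,2$. The relations of the link give
\[
(\nu_0,\eta_1,\eta_2,\eta_3,\eta_4)=(25,16,7,5,3)\,\eta_5,\qquad \nu_1+\nu_2=3\nu_0-\eta_1=59\eta_5 .
\]
Since $59\equiv-11\pmod{35}$, the image of $\eta_5$ is $-1$. This proves (1).

The attaching circle of $W$ is the curve $k\mu_1+\mu_3$ on the first torus. It becomes the curve $k\nu_0-\nu_1$ on the boundary of a tubular neighborhood of the unknot $U_1$, where $\nu_0$ is the Seifert longitude of $U_1$. This $(k,-1)$ torus knot is an unknot. It gives an embedded sphere $\Sigma$, which has the stated products with the spheres of $P$.

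These products show that $y$ is orthogonal to $H_2(P)$, so $y$ is represented in $W$. It runs algebraically $245$ times over the handle, while $x_3$ runs $\pm35$ times over it. Hence $y=\pm7x_3$ and $y^2=-245$. As $y^2=245\,y\cdot\Sigma$, we obtain
\[
-1=y\cdot\Sigma=245\,\Sigma^2+5q^2+49 .
\]
Therefore $\Sigma^2=-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:embed}]
Suppose that there is such an embedding. Let $(Z,D)$ be our completion of $X_4(b)$, and regard $B\cup W$ as a subset of $Z\setminus D$. Then $y=\pm7x_4$. Reversing the orientations of all nine link components changes the signs of $y$ and $\varphi$, but it changes neither the linking matrix nor the kernel of $\varphi$. So we may assume that $y=7x_4$. We write $\s+v$ for the twist of a spin$^c$ structure $\s$ by the Poincar\'e dual of $v$.

\smallskip
\noindent\emph{Step 1: two different invariants of $Z$.}
Let $\s$ be the spin$^c$ structure on $Z$ with $c_1(\s)=c=K_Z-2E_4$. Since $E_4$ is a $(-1)$-curve, $d(\s)=0$. By Lemma~\ref{lem:basic}(2),
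\[
t:=\langle c,y\rangle=245n-49q-147 .
\]
Thus $d(\s+y)=t-245>0$.

Choose an ample class $a$ supported on $D$ with $\langle c,a\rangle\neq0$. This is possible because $\langle c,L_3\rangle=2$. The classes $c$ and $c+2y$ take the same value on $a$. Their values on $h$ are $-3$ and $140q-3$, which have opposite signs. So \eqref{eq:wall} gives
\begin{equation}\label{eq:differ}
SW_{Z,a}(\s)\neq SW_{Z,a}(\s+y).
\end{equation}

\smallskip
\noindent\emph{Step 2: the rational blow-up.}
Put $\hat Z=(Z\setminus\operatorname{int}B)\cup_YP$. Let $\hat c\in H^2(P\cup W)$ take the values in the last row of \eqref{eq:table}, and let $\langle\hat c,\Sigma\rangle=n$. This class is characteristic, so it defines a spin$^c$ structure $\mathfrak t$ on the simply connected manifold $P\cup W$. We need three computations.

First, the dual of $\hat c|_Y$ maps to
\[
-10+27-6+32-7-1=35=0\quad\text{in } H_1(B).
\]
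So $\hat c|_Y$ extends over $B$. The groups $H^2(Y)$ and $H^2(B)$ have odd order, and hence $\mathfrak t|_Y$ extends over $B$.

Second, $\langle\hat c,u\rangle=-49$, and so $\langle\hat c,y\rangle=245n-49q-147=t$.

Third, $\hat c|_P$ is dual to $\frac15(5U_0-2U_1+4U_2+8V_1+V_2-V_4-2V_5)$. Its square is $-8=-b_2(P)$.

By the first computation, $\mathfrak t|_W$ extends to $B\cup W=X_3^c$. A spin$^c$ structure on $X_3^c$ is determined by the value of its first Chern class on $y$. By the second computation, the extension is therefore the restriction of $\s$. Hence $\mathfrak t$ and $\s|_{Z\setminus\operatorname{int}B}$ glue to a spin$^c$ structure $\s_0$ on $\hat Z$. By the third computation, $d(\s_0)=0$. Theorem~\ref{th:glue} gives
\begin{equation}\label{eq:start}
SW_{Z,a}(\s)=SW_{\hat Z,a}(\s_0).
\end{equation}

\smallskip
\noindent\emph{Step 3: a path of spin$^c$ structures.}
Write $\|v\|^2=-v^2$ on $H^2(P;\Q)\cong H_2(P;\Q)$. Consider a spin$^c$ structure $\s'=\s_0+i\Sigma+p$, with $0\leq i\leq245$ and $p\in H_2(P)$. Then $\langle c_1(\s'),y\rangle=t-2i$. We also have $(t-i)/245\geq n-k-2\geq0.9\,n$. The orthogonal splitting $H_2(P\cup W;\Q)=H_2(P;\Q)\oplus\Q y$ therefore gives
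\begin{equation}\label{eq:dim}
4d(\s')=\frac{4i(t-i)}{245}+8-\|c_1(\s')|_P\|^2\ \geq\ 3.6\,in-\|c_1(\s')|_P\|^2 .
\end{equation}

The absolute values of the weights of $P$ add up to $25$. By successive rounding in the Gram--Schmidt basis, any vector of $H_2(P;\Q)$ can thus be moved by an element of $2H_2(P)$ to a vector of norm at most $5$. For $i=1,\dots,245$, we may therefore choose $p_i\in H_2(P)$ so that
\[
\s_i=\s_{i-1}+\Sigma+p_i\qquad\text{satisfies}\qquad\|c_1(\s_i)|_P\|\leq5 .
\]
By \eqref{eq:dim}, $d(\s_i)>0$ for $i\geq1$.

We claim that $d(\s_{i-1}+\Sigma)\geq0$ as well. For $i=1$, this dimension is $\langle\hat c,\Sigma\rangle+\Sigma^2=0$. For $i\geq2$, note that the projection of $\Sigma$ to $H_2(P;\Q)$ has norm less than $\sqrt n$. Since $n\geq314$, it follows that
\[
\|c_1(\s_{i-1}+\Sigma)|_P\|^2\leq(5+2\sqrt n)^2<6n<3.6\,in .
\]
So the claim follows from \eqref{eq:dim}.

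Now apply Theorem~\ref{th:glue} alternately to a tubular neighborhood of $\Sigma$ and to $P$. The class $a$ is represented outside both. For each $i$ we get
\[
SW_{\hat Z,a}(\s_{i-1})=SW_{\hat Z,a}(\s_{i-1}+\Sigma)=SW_{\hat Z,a}(\s_i).
\]
Since $y-245\Sigma\in H_2(P)$, the structures $\s_{245}$ and $\s+y$ agree on $Z\setminus\operatorname{int}B$. One more application of Theorem~\ref{th:glue} gives $SW_{\hat Z,a}(\s_{245})=SW_{Z,a}(\s+y)$. Together with \eqref{eq:start}, these equalities contradict \eqref{eq:differ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Take the surfaces $X_3(b)$ and $X_4(b)$ of Proposition~\ref{prop:affine}. Their cores are homeomorphic. By part (2) of that proposition, a diffeomorphism $X_3(b)\to X_4(b)$ would preserve orientation and send $x_3$ to $\pm x_4$. Theorem~\ref{th:embed} rules this out.

By \eqref{eq:adj}, every connected surface of square $-5$ in $X_j(b)$ satisfies $2g-2\geq35n-5q-40$. This bound tends to infinity with $k$, so we obtain infinitely many diffeomorphism types for each $b$. By Theorem~\ref{th:3}, which is proved independently below, they lie in infinitely many homeomorphism types.
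\end{proof}

\subsection{Enlarging complements of curves}
In this subsection we prove Theorem~\ref{th:2}. We use the divisibility of $c_1$ together with large monodromy, as Friedman--Moishezon--Morgan \cite{FMM} did for closed surfaces.

\begin{definition}
For $1\leq i\leq N$, let $T_i$ be a K3 surface with a primitive ample class $\ell_i$ of square $4\cdot9^{N-i}$. The class $3^i\ell_i$ is very ample. Choose a smooth curve $C_i$ in this class and blow up one of its points, with exceptional curve $E$. Let $R_i$ be the complement of the proper transform $C_i=3^i\ell_i-E$.
\end{definition}

\begin{lemma}\label{lem:k3}
The $R_i$ are simply connected affine surfaces, and they are pairwise homeomorphic. The subspace $\ell_i^\perp\subset H_2(T_i;\Q)$ is spanned by classes of $(-2)$-spheres smoothly embedded in $R_i$.
\end{lemma}
\begin{proof}
We have $C_i^2=4\cdot9^N-1$ and $C_i\cdot E=1$. An irreducible curve disjoint from $C_i$ would come from a curve in $T_i$ whose degree with respect to $3^i\ell_i$ equals its multiplicity at a point. Such a curve is a line, but all degrees are divisible by $3$. So $R_i$ is affine. Its fundamental group is normally generated by a meridian of $C_i$, which bounds a disk in $E$.

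The curves $C_i$ all have the same genus. Their classes are primitive and non-characteristic, and have the same square, in the odd unimodular lattice of signature $(3,20)$. By Wall \cite{W}, these classes are related by isometries. By Boyer \cite[Theorem F]{B2} and Freedman's theorem, in closed simply connected smooth $4$-manifolds, two surfaces of equal genus with simply connected complements are related by a homeomorphism whenever their classes are related by an isometry. So the $R_i$ are homeomorphic.

Consider the family of all primitively polarized K3 surfaces $(T,\ell)$ of degree $\ell_i^2$, together with a smooth curve in $|3^i\ell|$. We use three consequences of the Torelli theorem and the surjectivity of the period map \cite[Chapters 6, 7]{Hu}. The family is connected. Its monodromy has finite index in the orthogonal group of the lattice $\ell_i^\perp$, and so acts irreducibly over $\Q$. It degenerates to a surface with one node, which the curve misses. The vanishing cycle of the node is a $(-2)$-sphere in $T_i\setminus C_i\subset R_i$. The monodromy is realized by diffeomorphisms of $(T_i,C_i)$, so the images of this sphere span $\ell_i^\perp$.
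\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The quotient of $H_2(R_i)$ by the radical of its form is the lattice $C_i^\perp$, of signature $(2,20)$. On this lattice, $c_1(R_i)$ is the product with $-E$. Its image is $3^i\Z$, and its rational kernel is $\ell_i^\perp$. Its square in the dual form is $-1-1/C_i^2$, which does not depend on $i$.

Let $\psi:R_i\to R_j$ be a diffeomorphism. It preserves orientation, because the signature is nonzero. By \eqref{eq:adj}, the class $\psi^*c_1(R_j)$ vanishes on all $(-2)$-spheres. By Lemma~\ref{lem:k3}, it is then a rational multiple of $c_1(R_i)$. The squares agree, so $\psi^*c_1(R_j)=\pm c_1(R_i)$. Comparing images gives $i=j$.
\end{proof}

\subsection{Finiteness}
In this subsection we prove Theorem~\ref{th:3}. We first bound the graphs of completions, and then the surfaces with a given graph.

We use Neumann's plumbing calculus \cite{Ne}, in which loops, signed edges and non-orientable base surfaces are allowed. A \emph{node} is a vertex which has valence at least $3$ or whose base is not a sphere. In a connected graph with a node, the other vertices form chains. Such a chain is a \emph{twig} if it has a free end, and a \emph{bridge} otherwise. An edge between nodes counts as an empty bridge.

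\begin{definition}
A connected plumbing graph is \emph{reduced} if it has a node, all other vertices have weight at most $-2$, and the following holds. Unless the graph is a single vertex with no edges, the base of each node has negative Euler characteristic after one disk is removed for each incident edge end.
\end{definition}

\begin{lemma}\label{lem:reduced}
A closed oriented $3$-manifold $Y$ is the boundary of only finitely many reduced graphs.
\end{lemma}
\begin{proof}
Each node, together with its twigs, gives a Seifert fibered piece of $Y$ with one exceptional fiber for each twig. Each bridge gives a gluing torus on which the fibers from the two sides are not parallel. The decomposition and the fibrations determine the chains by continued fractions, and they determine the weights of the nodes by Euler numbers \cite[\S5]{Ne}. So it suffices to bound these fibered decompositions up to diffeomorphism. We use the standard uniqueness results for torus decompositions and Seifert fibrations \cite{Ha}.

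If there is no bridge, we have a Seifert fibration of $Y$ whose base is not a sphere with at most two cone points. There are finitely many of these.

Otherwise no piece is a solid torus or $T^2\times I$, and the tori are incompressible. Each piece has a unique fibration up to isotopy, unless its base is a disk with two cone points of order $2$. Such a piece has exactly one other fibration, whose base is a M\"obius band. Whenever this second fibration matches a fibration of the neighboring piece, erase the torus between them. What remains is the JSJ decomposition of $Y$, which is unique and has finitely many choices of fibrations. The erased tori lie over the boundaries of disjoint M\"obius bands in the bases. Up to diffeomorphism there are finitely many such systems of bands.
\end{proof}

\begin{proposition}\label{prop:graphs}
For each closed oriented $3$-manifold $Y$ there is a finite set of graphs with the following property. Every affine surface $X$ with $-\partial X^c\cong Y$ has a completion whose graph is in this set.
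\end{proposition}
\begin{proof}
We allow components of $D$ to cross themselves, and blow up these crossings at the end. Write $0_r$ for $r$ consecutive vertices of weight $0$. By the reduction theorem of Flenner--Kaliman--Zaidenberg \cite[\S2]{FKZ}, blow-ups and blow-downs in the boundary bring each maximal chain of non-nodes to one of the forms
\[
[0_{2r},w_1,\dots,w_s]\quad\text{or}\quad[0_{2r+1}],\qquad w_i\leq-2 .
\]
In a twig, the zeros can be placed at the free end. If the whole graph is a cycle without nodes, it can be brought to one of the cyclic forms $(0_{2r},w_1,\dots,w_s)$, $(0_r,w)$ or $(0_{2r},-1,-1)$. The Hodge index theorem bounds $r$ in all cases. If the whole graph is a chain without nodes, then it contains a zero and at least two vertices, since it spans a class of positive square. So the following three cases are exhaustive.

\smallskip
(i) \emph{Some rational $0$-curve $F$ of $D$ has valence $1$.} Then $F$ is a fiber of a ruling, and its neighbor $H$ is a section. Each connected component of $D-F-H$ lies in a fiber and meets $H$ once.

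A $(-1)$-curve in a fiber meets at most two other components of that fiber. If it meets the section, it has multiplicity one and meets only one. So a vertical $(-1)$-curve of $D$ would not be a node, and the forms above exclude it. Hence each connected component of $D-F-H$ is either a single $0$-curve or a negative definite tree with weights at most $-2$.

By the splitting rule of \cite{Ne}, $Y$ is the connected sum of the boundaries of these components and $2g(H)$ copies of $S^1\times S^2$. A $0$-curve contributes one more copy of $S^1\times S^2$. The boundary of each negative definite tree is irreducible, is not $S^3$, and determines the tree \cite[Theorems 1, 2]{Ne}. So the prime decomposition of $Y$ leaves finitely many possibilities for everything except $H^2$. Elementary transformations at $F$ make $H^2=0$.

\smallskip
(ii) \emph{The graph is a cycle without nodes.} Then $Y$ is a torus bundle, and it determines the monodromy up to conjugacy and inversion in $GL_2(\Z)$. A pair of consecutive zeros changes the monodromy only by a sign. The monodromy leaves finitely many cycles $(w_1,\dots,w_s)$ \cite[\S6]{Ne}. For $(0_r,w)$ it determines $|w|$: the trace is $\pm w$ if $r$ is even, and the monodromy is conjugate to $\pm\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ if $r$ is odd.

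\smallskip
(iii) \emph{There is a node, and non-nodes of weight $0$ occur only in bridges.} A pair of consecutive zeros can be deleted without changing $Y$, at the cost of an edge sign. This splits a hyperbolic plane off the intersection form, so it happens at most once.

Next absorb all bridges of the form $[0]$, by the $0$-chain and handle absorption rules of \cite{Ne}. Each absorption glues punctured bases of nodes along boundary circles, and the weights of merged nodes are added. The result is a reduced graph with boundary $Y$. By Lemma~\ref{lem:reduced} it has finitely many possibilities.

The Euler characteristics of the punctured bases involved are negative, and they add under this gluing. So the original graph is determined up to finitely many choices, except for the way in which a weight is shared among merged nodes. Elementary transformations at the absorbed bridges transfer weight freely between these nodes. We may thus assume that, in each merged group, all nodes but one have weight $0$.
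\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
The group $\pi_1(\partial X^c)$ is the fundamental group at infinity of $X$, so it is a homeomorphism invariant of $X$. Only finitely many closed oriented $3$-manifolds have a given fundamental group \cite[\S2.1]{AFW}. By Proposition~\ref{prop:graphs}, we may therefore fix the graph of the completion $(S,D)$.

The divisor $A$ of Lemma~\ref{lem:ample} is ample. The numbers $A^2$, $A\cdot D_i$ and $K_S\cdot A$ depend only on the graph, the last by the adjunction formula. By Matsusaka's theorem for surfaces \cite{FdB}, $rA$ is very ample for some $r$ depending only on $A^2$ and $K_S\cdot A$. After a general projection, $S$ and the curves $D_i$ are smooth subvarieties of $\CP^5$ of fixed degrees. Such configurations form a bounded family. After stratifying the base, our pairs are therefore fibers of finitely many smooth families of normal crossing pairs over connected bases. By Ehresmann's theorem for such families, each contains just one diffeomorphism type of $X$ and of $X^c$.
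\end{proof}

\end{document}
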